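\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbf{K}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Cadj}{\mathrm{C}^{\triangle}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\comp}{\mathbin{\vartriangleleft}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\uCom}{\mathsf{uCom}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\Hom}{Hom}
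\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coend}{Coend}

\title{The Cobar equivalence without cofibrancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Grignou and Lejay proved that coalgebras over a cofibrant dg-operad have
the same homotopy theory as complete algebras over a Koszul dual cooperad. We
extend this equivalence to a class of operads with strict relations. In the
other direction, we show that it can hold for a finitely generated connected
operad only if the minimal model of that operad is finite, which excludes the
classical operads. For finitely generated planar monomial operads this
condition is necessary and sufficient. An example shows that it is not
sufficient in general.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Mathematical context}

\subsubsection{The Cobar equivalence asks for cofibrancy}

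A twisting morphism $\alpha\colon Q\to P$ gives rise to the Cobar adjunction
between $P$-coalgebras, on which no conilpotency is imposed, and complete
$Q$-algebras. The main theorem of Le Grignou and Lejay \cite{LGL} says that it
is a model equivalence when $P$ is cofibrant and $Q$ is Koszul dual to $P$.
The corresponding theorem for $P$-algebras holds for every Koszul twisting
morphism. For coalgebras some hypothesis on $P$ is needed: the same authors
show that the expected model structure on cocommutative coalgebras need not
exist, and they conjecture that strict coassociative coalgebras do not model
all homotopy coassociative ones.

Later work has kept the cofibrancy hypothesis. Le Grignou and Roca i Lucio
\cite{LGR} extended the equivalence to fields of any characteristic. Petersen,
Roca i Lucio and Yalin \cite{PRY1} identified the coalgebras over a cofibrant
operad with the coalgebras over the associated $\infty$-operad, and suggested
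that cofibrant operads may be the most one can hope for. The introduction of
\cite{PRY2} records the failure of rectification for the associative operad,
and we claim no novelty for that case.

\subsubsection{Coproducts have finite rank}

The Cobar construction $V^Q$ of a coalgebra is an infinite product, whereas
the coproduct of an element is a finite sum of tensors. A cofree coalgebra is
cut out of a product by conditions of finite rank \cite{Anel}. Koszul duality
shows that the ambient product has the right homology. The question is whether
this remains true once the rank conditions are imposed. Related differences
between algebraic and completed constructions lie behind the counter-examples
of \cite{Heuts,PRY2}. Here we find operads for which the rank conditions can
be met recursively, and two reasons for which they cannot be met in general.

\subsection{Mathematical content}

Roughly, we call a connected operad \emph{separated} if its operations of
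arity at least two form, as a right module, a sum of tensor products of
perfect modules, each of which decomposes in the same way
(Definition~\ref{def:separated}).

\begin{introthm}[Propositions~\ref{prop:criterion} and \ref{prop:cells},
Theorem~\ref{thm:separated}]\label{thm:A}
Let $P$ be obtained by attaching cells of arbitrary arities to a separated
operad, or to an operad concentrated in arity one. For every Koszul twisting
morphism $Q\to P$, the Cobar functor induces an equivalence between the
$\infty$-categories of $P$-coalgebras and of complete $Q$-algebras. If $P$ is
coadmissible, for instance if it is planar, the Cobar adjunction is a model
equivalence.
\end{introthm}

The theorem of \cite{LGL}, which we use in the proof, is the case of cells
attached to the unit operad. By \cite[Theorem~C]{PRY1}, the strict coalgebras
over the operads of Theorem~\ref{thm:A} therefore present the coalgebras over
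the associated $\infty$-operad.

\begin{introthm}[Theorem~\ref{thm:obstruction},
Corollary~\ref{cor:classical}]\label{thm:B}
Let $P$ be a finitely generated connected dg-operad whose minimal model has
infinitely many generators. Then some homotopy $P$-coalgebra is not weakly
equivalent to a strict one. If $P$ is coadmissible, no Koszul twisting
morphism to $P$ gives a model equivalence. In characteristic zero the same
holds for every operad through which $\Ass\to\uCom$ factors, such as the
Barratt--Eccles operad.
\end{introthm}

The two results meet for two families of operads, where they give the exact
range of the Cobar equivalence.

\begin{introthm}[Theorem~\ref{thm:range}]\label{thm:C}
Let $P$ be a finitely generated connected planar operad, defined either by
monomial relations or by relations between binary left combs. The Cobar
adjunction of a Koszul twisting morphism to $P$ is a model equivalence if and
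only if the minimal model of $P$ has finitely many generators.
\end{introthm}

One would like this statement for all finitely generated connected operads.
It is false.

\begin{introthm}[Theorem~\ref{thm:counter}]\label{thm:D}
The planar operad with two binary generators and the relation
$\mu(\nu(a,b),c)=\mu(a,\nu(b,c))$ has a minimal model with three generators,
but its Cobar adjunction is not a model equivalence.
\end{introthm}

We do not obtain a necessary and sufficient condition for arbitrary operads.

The idea of contracting the ambient product by a homotopy which respects the
cofree coalgebra is due to \cite[\S11]{LGL}. There the homotopy is an explicit
operation on trees; here it is the solution of a fixed-point equation.
Lifting structures through operads of diagrams is a standard device
\cite{BM}, and cell induction for coalgebras appears in \cite{PRY1}. The
partition rank is due to Naslund \cite{Naslund}. Sorting tree monomials by
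their truncations is an idea of Khoroshkin and Piontkovski \cite{KP}. The proof
of Theorem~\ref{thm:D} borrows the argument of the fundamental theorem of
coalgebras \cite{Sweedler}.

\subsection{Notations and standard hypotheses}

We work with unbounded chain complexes over a field $\K$. As in \cite{LGL},
either all operads are planar or $\K$ has characteristic zero. In the planar
case symmetric groups are to be ignored. We leave Koszul signs implicit.

We write $\I$ for the unit operad, $\comp$ for the composition of sequences,
$\B$ and $\Omega$ for the operadic bar and cobar constructions, and
\[
 X^M=\prod_n\Hom_{\mathbf S_n}(M(n),X^{\otimes n}).
\]
A $P$-coalgebra is a morphism $P\to\Coend_V$, written $p\mapsto\Delta_p$.
Cooperads are locally conilpotent and may be curved. A twisting morphism
$Q\to P$ is \emph{Koszul} if $\Omega Q\to P$ is a quasi-isomorphism. An operad
or cooperad is \emph{connected} if it is $0$ in arity $0$ and $\K$ in
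arity~$1$. The minimal model of a connected operad $P$ has finitely many
generators if and only if $\Ho(\B P)$ is finite dimensional. Finite generation
always refers to the underlying graded object. For Koszul duality and twisted
composites we refer to \cite{LV}.

\section{Rectifiable operads}

\subsection{The cofibrant case}

We use the following results of \cite{LGL}.

\begin{itemize}
\item[(F1)] \cite[\S8]{LGL} An operad is \emph{coadmissible} if its coalgebras
form a model category with injections as cofibrations and quasi-isomorphisms
as weak equivalences. Planar operads, cofibrant operads and the
Barratt--Eccles operad are coadmissible. A morphism of operads $\phi$ induces a
restriction functor $\phi^*$ with a right adjoint $\phi_*$. They form a model
equivalence if $\phi$ is a weak equivalence between cofibrant operads.

\item[(F2)] \cite[\S9]{LGL} A twisting morphism $\alpha\colon Q\to P$, with
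associated morphism $\pi\colon\Omega Q\to P$, gives the Cobar adjunction
$\C_\alpha\dashv\Cadj_\alpha$. Here $\C_\alpha V$ is $V^Q$ with a derivation,
and $\Cadj_\alpha\Lambda$ is the cofree graded coalgebra
$\mathrm L^P\Lambda\subset\Lambda^P$ with a coderivation. We drop the subscript
for the universal twisting morphism $Q\to\Omega Q$. One has
$\C_\alpha=\C\pi^*$ and $\Cadj_\alpha=\pi_*\Cadj$. The projection
$q\colon\Cadj_\alpha\C V\to V$ is a chain map, and it is a left inverse of the
unit when $V$ is a $P$-coalgebra.

\item[(F3)] \cite[Theorems~10.1 and 11.1]{LGL} If $P$ is coadmissible, complete
$Q$-algebras carry the \emph{$\alpha$-model structure}, whose weak equivalences
and fibrations are created by $\Cadj_\alpha$. All its objects are fibrant. For
$P=\Omega Q$ it is called \emph{canonical}. In that case the unit
$V\to\Cadj\C V$ is a quasi-isomorphism and $\C\dashv\Cadj$ is a model
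equivalence.

\item[(F4)] \cite[\S12]{LGL} The $\Omega Q$-coalgebra structures on $V$
correspond to the derivations making $V^Q$ a curved $Q$-algebra. An
\emph{$\infty$-morphism} $V\rightsquigarrow V'$ is a morphism $\C V\to\C V'$.
It is a weak equivalence if and only if its linear part $V\to V'$ is a
quasi-isomorphism. Since $\C V$ and $\C V'$ are fibrant and cofibrant, such an
$\infty$-morphism exists whenever $V$ and $V'$ are weakly equivalent.
\end{itemize}

The $\infty$-category of complete $Q$-algebras always means the one presented
by the canonical structure. Our statements about model equivalences, positive
and negative, hold for both the canonical and the $\alpha$-model structure.

\subsection{A criterion}

\begin{definition}
A \emph{resolution} of $P$ is a quasi-isomorphism $\pi\colon R\to P$ with $R$
cofibrant. An $R$-coalgebra, or \emph{homotopy $P$-coalgebra}, is
\emph{strictifiable} if it is weakly equivalent to $\pi^*U$ for some
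$P$-coalgebra $U$. The operad $P$ is \emph{rectifiable} if, for some
resolution, the counit $\pi^*\pi_*V\to V$ is a quasi-isomorphism for every
fibrant $R$-coalgebra $V$.
\end{definition}

\begin{lemma}\label{lem:independent}
If this condition holds for one resolution, it holds for all of them.
\end{lemma}

\begin{proof}
Every resolution factors through a given surjective one. So it is enough to
compare $\pi$ with $\pi\phi$, where $\phi\colon R'\to R$ is a weak equivalence
of cofibrant operads. For fibrant $V'$, the map $\phi^*\phi_*V'\to V'$ is a
quasi-isomorphism by (F1). Hence the condition for $\pi\phi$ is the condition
for $\pi$ restricted to the fibrant objects $\phi_*V'$. Every fibrant
$R$-coalgebra $V$ is a retract of one of these. Indeed, if $\phi^*V\to V'$ is a
trivial cofibration with $V'$ fibrant, its adjoint $V\to\phi_*V'$ is an
injective quasi-isomorphism, and so admits a retraction.
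\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\alpha\colon Q\to P$ be Koszul. Then $P$ is rectifiable if and only if
$q\colon\Cadj_\alpha\C V\to V$ is a quasi-isomorphism for every
$\Omega Q$-coalgebra $V$. In that case $\C_\alpha$ induces an equivalence of
$\infty$-categories. If $P$ is moreover coadmissible, then
$\C_\alpha\dashv\Cadj_\alpha$ is a model equivalence.
\end{proposition}

\begin{proof}
The map $q$ is the counit of $\pi^*\dashv\pi_*$ at the fibrant object
$\Cadj\C V$, followed by the quasi-isomorphism $\Cadj\C V\to V$. A fibrant $V$
is a retract of $\Cadj\C V$, because the unit is a trivial cofibration. This
proves the first claim.

If $P$ is rectifiable, the functor $\Cadj_\alpha\C$ preserves
quasi-isomorphisms, and the natural maps
\[
 U\longrightarrow\Cadj_\alpha\C\pi^*U,\qquad
 \pi^*\Cadj_\alpha\C V\longrightarrow\Cadj\C V\longleftarrow V
\]
are quasi-isomorphisms. So $\pi^*$, and by (F3) also $\C_\alpha=\C\pi^*$,
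induces an equivalence of localisations. If $P$ is coadmissible, $\C_\alpha$ is
a left Quillen functor to the canonical structure, and hence a model
equivalence. For the $\alpha$-model structure, it suffices to note that the
right adjoint creates weak equivalences and that the unit is one.
\end{proof}

\begin{lemma}\label{lem:pushout}
Suppose that $P$ is coadmissible and that some Koszul twisting morphism to $P$
gives a model equivalence. Then, over any resolution of $P$, a homotopy
push-out of strictifiable coalgebras is strictifiable.
\end{lemma}

\begin{proof}
For either model structure, all complete algebras are fibrant, so the unit
$U\to\pi_*\Cadj\C\pi^*U$ is a quasi-isomorphism for every $U$. This is the
derived unit of $\pi^*\dashv\pi_*$. Thus $\pi^*$ induces a fully faithful left
adjoint between $\infty$-categories. By (F1) the same is true for any other
resolution. The essential image of such a functor is closed under push-outs.
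\end{proof}

\subsection{Attaching cells}

We say that $P'$ is obtained from $P$ by \emph{attaching cells} if, as a graded
operad, it is freely generated over $P$ by a well-ordered family of sequences
$E_i$, where $dE_i$ lies in the suboperad generated by $P$ and the $E_j$ with
$j<i$.

\begin{proposition}\label{prop:cells}
An operad concentrated in arity one is rectifiable. An operad obtained by
attaching cells to a rectifiable operad is rectifiable.
\end{proposition}

\begin{proof}
In arity one, take a resolution $R\to P$ of dg-algebras. Coalgebras are
dg-modules and $\pi_*V=\Hom_R(P,V)$. If $V$ is fibrant, then $\Hom_R(-,V)$
preserves quasi-isomorphisms, which proves the first claim.

Let $P$ be rectifiable, with a surjective resolution $\pi\colon R\to P$, and
let $P'$ be obtained by attaching cells $E_i$. We lift the attaching maps one
at a time. This is possible because a surjective quasi-isomorphism is
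surjective on cycles, and remains a quasi-isomorphism after $E_i$ is attached
on both sides. To see the latter, filter by the number of vertices labelled by
$E_i$: the graded pieces are sums over trees of coinvariants of tensor products
under finite groups. We obtain a cofibration $R\to R'$ and a surjective
resolution $\pi'\colon R'\to P'=R'\amalg_RP$. So an $R'$-coalgebra is a
$P'$-coalgebra as soon as its $R$-structure factors through $P$.

Let $V$ be a fibrant $R'$-coalgebra. Then $U=\pi'_*V$ is its largest
$P'$-subcoalgebra. Choose a trivial cofibration of $R$-coalgebras $V\to V_1$
with $V_1$ fibrant. The subcoalgebra $W=\pi_*V_1$ contains $U$ and is
quasi-isomorphic to $V_1$. Factor $W\amalg_UV\to V_1$, in $R$-coalgebras, as a
cofibration into some $V_2$ followed by a quasi-isomorphism. The inclusions
$V\subset V_2$ and $W\subset V_2$ are quasi-isomorphisms, and $V\cap W=U$.

Let $O_2\subset\Coend_{V_2}$ be the suboperad of operations preserving $V$ and
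$W$, and let $O\subset\Coend_V$ be that of operations preserving $U$. The
restriction $O_2\to O$ is surjective. Its kernel in arity $n$ is the kernel of
the surjection
\[
 \Hom(V_2/V,\,V_2^{\otimes n})\longrightarrow
 \Hom(W/U,\,V_2^{\otimes n}/W^{\otimes n})
\]
between acyclic complexes. So $O_2\to O$ is a trivial fibration, and $R'\to O$
lifts to a morphism $R'\to O_2$ extending the given $R\to O_2$. Now
$V\to V_2$ is a trivial cofibration of $R'$-coalgebras, and $W$ is a
$P'$-subcoalgebra of $V_2$. A retraction $V_2\to V$ restricts to a
quasi-isomorphism $W\to V$, which lands in $U$ and is the identity on $U$. It
follows that $U\to V$ is both surjective and injective on homology.
\end{proof}

\section{The Cobar equivalence}

\begin{quote}
In this section $P$ is connected, $Q=\B P$ and $\alpha\colon Q\to P$ is the
universal twisting morphism. A \emph{module} is a right dg-$P$-module $M$ with
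$M(0)=0$.
\end{quote}

\subsection{Separated operads}

The convolution product of sequences gives a tensor product $M\otimes N$ of
modules. The free module on a generator of arity $n$ is $P^{\otimes n}$. We
write $M_{\geq2}$ for the submodule of elements of arity at least two. Put
\[
 \Tor(M)=\Ho(M\comp_\alpha Q).
\]
Then $\Tor(P)=\I$, $\Tor(\I)=\Ho(Q)$ and
$\Tor(M\otimes N)=\Tor(M)\otimes\Tor(N)$. Short exact sequences of modules give
long exact sequences. We call $M$ \emph{perfect} if it is finitely generated
and $\Tor(M)$ is finite dimensional. When $P$ and $M$ have zero differential,
the second condition implies the first, since the space of indecomposables of
$M$ is a summand of $\Tor(M)$.

An \emph{ordered module} is a module $M$ with a decomposition
$M=\bigoplus_{\theta\in\Theta}M_\theta$ of its graded sequence, indexed by a
finite poset of \emph{types}, such that the sum over any upper set is a
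submodule. Each $M_\theta$ is then a subquotient module, and each lower set $D$
defines a quotient module $M_D$. A tensor product of ordered modules is ordered
by the product poset.

\begin{definition}\label{def:separated}
The operad $P$ is \emph{separated} if there is a family $\mathcal M$ of ordered
modules, one of which has underlying module $P$, such that every
$M\in\mathcal M$, with poset $\Theta$, satisfies the following.
\begin{itemize}
\item[(S1)] Each $M_\theta$ is perfect.
\item[(S2)] The module $M_{\geq2}$ is a retract, by type-preserving maps, of a
direct sum $\bigoplus_gN_g$. Here each $N_g$ is a degree shift of a module
\[
 (M_1\otimes\dots\otimes M_n)_D,\qquad n\geq2,\quad M_j\in\mathcal M,
\]
and receives its types in $\Theta$ from a monotone map $D\to\Theta$.
\end{itemize}
\end{definition}

The posets are needed only for monomial operads. When they are reduced to
points, (S2) asks that $M_{\geq2}$ be a retract of a sum of tensor products.

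\begin{example}
Let $P$ be generated by a commutative operation $\{\,,\}$ and an
anticommutative operation $[\,,]$, subject to $\{[a,b],c\}=0$. The operations
with root $[\,,]$ form a submodule $\Lambda^2P$, which is a summand of
$P\otimes P$. So $M=P/\Lambda^2P$ is perfect. One has
$P_{\geq2}=\Lambda^2P\oplus S^2M$ and $M_{\geq2}=S^2M$. Hence $P$ is separated.
\end{example}

\begin{theorem}\label{thm:separated}
Every separated operad is rectifiable.
\end{theorem}

\subsection{The strategy}

Fix an $\Omega Q$-coalgebra $V$ and put $W=\Cadj_\alpha\C V$. By
Proposition~\ref{prop:criterion} we must show that $q\colon W\to V$ is a
quasi-isomorphism. We embed $W$ in a complex $Y(P)$ which is quasi-isomorphic
to $V$, and we deform $Y(P)$ onto $W$. The deformation is constructed for all
the modules of $\mathcal M$ at once. Condition (S2) expresses each homotopy in
terms of tensor products of the others, and this system of equations can be
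solved because tensor products raise the arity.

\subsection{The Cobar resolution}

The sequence $V^{\otimes\bullet}=(V^{\otimes n})_n$ is a right
$\Omega Q$-module. For a module $M$, put
\[
 Y(M)=\Hom_{\Omega Q}\bigl(M\comp_\alpha Q\comp\Omega Q,\;
 V^{\otimes\bullet}\bigr),
\]
where the source is the two-sided twisted composite. As a graded space, $Y(M)$
is $V^{M\comp Q}$. Its differential is the sum of two parts. The first comes
from the differentials of $M\comp_\alpha Q$ and $V$, and preserves the arity.
The second comes from the coalgebra structure of $V$, and raises the arity. So
the factors of arity at least $a$ form a subcomplex $F^aY(M)$. This filtration
is complete, and $F^1Y(M)=Y(M)$.

The contravariant functor $Y$ is exact and turns sums into products. The tensor
product of linear maps gives injective chain maps
\begin{equation}\label{eq:lax}
 Y(M_1)\otimes\dots\otimes Y(M_n)\longrightarrow Y(M_1\otimes\dots\otimes M_n),
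\end{equation}
under which filtration degrees add. We regard them as inclusions. An element
$m\in M(n)$ defines a map of graded modules $P^{\otimes n}\to M$. For
$y\in Y(M)$, we write $y(m)\in Y(P^{\otimes n})$ for the pull-back of $y$.

We have inclusions
\[
 W=\mathrm L^P(V^Q)\subset(V^Q)^P\subset V^{P\comp Q}=Y(P),
\]
and $\Delta_pw=w(p)$ for $w\in W$. The coderivation of $W$ has three terms,
coming from $d_P$, from the derivation of $\C V$ and from $\alpha$. They are
the restrictions of the corresponding terms of the differential of $Y(P)$;
compare \cite[\S\S9.2 and 11.2]{LGL}. So $W$ is a subcomplex of $Y(P)$. We also
put
\[
 Z(M)=\{y\in Y(M): y(m)\in W^{\otimes n}\text{ for all $n$ and all }m\in M(n)\}.
\]
This is functorial in the graded module $M$, and
$Z(P^{\otimes n})=W^{\otimes n}$.

\begin{lemma}\label{lem:Y}
\begin{itemize}
\item[(a)] The projection $q\colon Y(P)\to V$ is a quasi-isomorphism.
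\item[(b)] If $W'\subset Y(P)$ is a graded subspace such that
$w(p)\in W'^{\otimes n}$ for all $w\in W'$ and $p\in P(n)$, then $W'\subset W$.
\item[(c)] If the $M_j$ are perfect, then \eqref{eq:lax} is a
quasi-isomorphism.
\item[(d)] If the $M_j$ are finitely generated, then
$Z(M_1\otimes\dots\otimes M_n)=Z(M_1)\otimes\dots\otimes Z(M_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The kernel is $F^2Y(P)$. It is complete, and its graded pieces are acyclic
since $\Tor(P)=\I$.

(b) The space $W'$ is a graded $P$-coalgebra, so its projection to $V^Q$ lifts
to a morphism $W'\to\mathrm L^P(V^Q)$. The component of $w$ at
$p\otimes q_1\otimes\dots\otimes q_n$ is the component of $w(p)$ at
$q_1\otimes\dots\otimes q_n$. Hence this lift, followed by the inclusion into
$Y(P)$, is the inclusion of $W'$.

(c) The target is a product indexed by the arities $(a_1,\dots,a_n)$ of the
$M_j\comp Q$, and the differential decreases no $a_j$. Choose $b$ such that all
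$\Tor(M_j)$ vanish in arities at least $b$. The subcomplex of the target where
some $a_j\geq b$ is complete with acyclic graded pieces, so it is acyclic. So
is each $F^bY(M_j)$. After passing to the quotients the filtrations are finite.
On the homology of the graded pieces we find the maps
\[
 \bigotimes_j\Hom_{\mathbf S_{a_j}}
 \bigl(\Tor(M_j)(a_j),\Ho(V)^{\otimes a_j}\bigr)\longrightarrow
 \Hom_{\prod_j\mathbf S_{a_j}}
 \Bigl(\bigotimes_j\Tor(M_j)(a_j),\Ho(V)^{\otimes\sum_j a_j}\Bigr).
\]
They are bijective because the $\Tor(M_j)$ are finite dimensional.

(d) It suffices to treat $n=2$. The claim is clear for finitely generated free
modules. Choose surjections $L_j\to M_j$ from such graded modules, with kernels
$K_j$. Then $Z(M_1\otimes M_2)$ consists of the elements of
$Z(L_1)\otimes Z(L_2)$ which vanish on $K_1\otimes L_2$ and on
$L_1\otimes K_2$. By the injectivity of \eqref{eq:lax}, this space is
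\[
 \bigl(Z(M_1)\otimes Z(L_2)\bigr)\cap\bigl(Z(L_1)\otimes Z(M_2)\bigr)
 =Z(M_1)\otimes Z(M_2).\qedhere
\]
\end{proof}

\subsection{The homotopy}

If $M$ is ordered, then $Y(M)=\bigoplus_\theta Y(M_\theta)$ as a graded space,
and each lower set $D$ gives a subcomplex $Y(M_D)$. We call an endomorphism of
$Y(M)$ \emph{triangular} if it preserves all these subspaces.

Let $N_g=(M_1\otimes\dots\otimes M_n)_D$ be one of the modules in (S2); the
degree shift plays no role. Consider the subcomplex
\[
 T_g=Y(N_g)\cap\bigl(Y(M_1)\otimes\dots\otimes Y(M_n)\bigr)
 =\bigoplus_{(\theta_1,\dots,\theta_n)\in D}
 Y(M_{1,\theta_1})\otimes\dots\otimes Y(M_{n,\theta_n}).
\]

\begin{lemma}\label{lem:k}
There is a triangular endomorphism $k_g$ of $Y(N_g)$, of degree $1$, which
vanishes on $T_g$ and is such that $r_g=1-[d,k_g]$ takes its values in $T_g$.
\end{lemma}

\begin{proof}
The quotient $Y(N_g)/T_g$ is graded by $D$. Its differential is $d_0+d_1$,
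where $d_0$ preserves the type and $d_1$ lowers it strictly. By (S1) and
Lemma~\ref{lem:Y}(c), $d_0$ is acyclic. Let $k_0$ be a type-preserving
contraction for $d_0$. Then $[d,k_0]=1+[d_1,k_0]$ is a triangular automorphism
which commutes with $d$. So $k_0[d,k_0]^{-1}$ is a triangular contraction of
the quotient. To obtain $k_g$, precompose it with the projection and
postcompose it with a type-preserving section.
\end{proof}

For $M\in\mathcal M$, let $i\colon M_{\geq2}\to\bigoplus_gN_g$ and
$p\colon\bigoplus_gN_g\to M_{\geq2}$ be the maps of (S2), so that $i^*p^*=1$.
Let $\res\colon Y(M)\to Y(M_{\geq2})$ be the restriction, and let $s$ be its
section given by extension by zero. The map $s$ need not be a chain map, but it
preserves types and arities.

Let $\mathcal H$ be the set of families $h=(h_M)_{M\in\mathcal M}$, where $h_M$
is a triangular endomorphism of $Y(M)$ of degree $1$ which vanishes on $Z(M)$.
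Given $h\in\mathcal H$, put $\rho_M=1-[d,h_M]$ and, for each $N_g$ as above,
\[
 \rho_g=\rho_{M_1}\otimes\dots\otimes\rho_{M_n},\qquad
 h_g=\sum_{j=1}^n\rho_{M_1}\otimes\dots\otimes\rho_{M_{j-1}}\otimes h_{M_j}
 \otimes1^{\otimes(n-j)}.
\]
These maps are triangular, so they preserve $T_g$, and $[d,h_g]=1-\rho_g$.
Define
\[
 \Phi(h)_M=s\circ i^*\circ\prod_g\bigl(k_g+h_gr_g\bigr)\circ p^*\circ\res .
\]

\begin{proposition}\label{prop:fixed}
The map $\Phi$ sends $\mathcal H$ to itself and has a fixed point.
\end{proposition}

\begin{proof}
Each $k_g+h_gr_g$ is triangular for the order of $D$. It is therefore
triangular for that of $\Theta$, since $D\to\Theta$ is monotone. So $\Phi(h)_M$
is triangular. If $z\in Z(M)$, the component $z_g$ of $p^*\res(z)$ lies in
$Z(N_g)$. By Lemma~\ref{lem:Y}(d), it lies in $T_g$ and in
$Z(M_1)\otimes\dots\otimes Z(M_n)$. Thus $k_gz_g=0$, $r_gz_g=z_g$ and
$h_gz_g=0$. This proves that $\Phi(h)\in\mathcal H$.

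Write $h\equiv_ah'$ if every $h_M-h'_M$ takes its values in $F^aY(M)$. In that
case so does $\rho_M-\rho'_M$. Then $h_g-h'_g$ is a sum of tensor products of
$n\geq2$ maps, one of which takes its values in $F^a$ and the others in $F^1$.
So it takes its values in $F^{a+1}$. The maps $k_g$ and $r_g$ do not depend on
$h$, and $s\,i^*$ preserves the filtration. Hence
$\Phi(h)\equiv_{a+1}\Phi(h')$. Since the filtrations are complete, the iterates
$\Phi^a(0)$ converge to a fixed point. It lies in $\mathcal H$, whose defining
conditions pass to the limit.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:separated}]
Let $h$ be a fixed point. We have $1-[d,k_g+h_gr_g]=\rho_gr_g$. Since
$\res\circ s=1$ and $\res$, $i^*$, $p^*$ are chain maps, it follows that
\begin{equation}\label{eq:rho}
 \res\circ\rho_M=i^*\circ\prod_g\rho_gr_g\circ p^*\circ\res .
\end{equation}
Let $W'\subset Y(P)$ be spanned by the elements $(\rho_My)(m)$, for all
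$M\in\mathcal M$, $y\in Y(M)$ and $m\in M(1)$. We claim that
\[
 (\rho_My)(m)\in W'^{\otimes a}\qquad\text{for all }m\in M(a).
\]
We argue by induction on $a$, the case $a=1$ being the definition. If $a\geq2$,
then $i(m)$ is represented by a finite sum of permuted tensors
$m_1\otimes\dots\otimes m_n$, where each $m_j$ has arity less than $a$. The map
$r_g$ takes its values in an algebraic tensor product. So by \eqref{eq:rho},
$(\rho_My)(m)$ is a finite sum of permuted tensors
\[
 (\rho_{M_1}y_1)(m_1)\otimes\dots\otimes(\rho_{M_n}y_n)(m_n).
\]
These lie in $W'^{\otimes a}$ by induction, which proves the claim.

If $w=(\rho_My)(m)$ with $m\in M(1)$, and if $t\in P(a)$, then
$w(t)=(\rho_My)(m\cdot t)$ lies in $W'^{\otimes a}$. By Lemma~\ref{lem:Y}(b),
$W'\subset W$. Taking $M=P$ and $m=1$, we see that $\rho_P$ takes its values in
$W$. On the other hand $h_P$ vanishes on the subcomplex $W=Z(P)$, so $\rho_P$
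is the identity there. Thus $W$ is a deformation retract of $Y(P)$, and
Lemma~\ref{lem:Y}(a) concludes the proof.
\end{proof}

\section{An obstruction}

Here $\Ass$ and $\Com$ are the non-unital associative and commutative operads,
and $\uCom$ is the unital commutative operad.

\begin{theorem}\label{thm:obstruction}
Let $P$ be a dg-operad satisfying one of the following conditions.
\begin{itemize}
\item[(a)] There are morphisms $P_0\to P\to P_1$, with $P_0$ and $P_1$
connected and $P_0$ finitely generated, such that
$\Ho(\B P_0)\to\Ho(\B P_1)$ is non-zero in infinitely many arities.
\item[(b)] The field has characteristic zero and the canonical morphism
$\Ass\to\uCom$ factors through $P$.
\end{itemize}
Then some homotopy $P$-coalgebra is not strictifiable. If $P$ is coadmissible,
no Koszul twisting morphism to $P$ gives a model equivalence.
\end{theorem}

\subsection{Partition rank}

A tensor in $X_1\otimes\dots\otimes X_n$, with $n\geq2$, is \emph{split} if it
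is the product of two tensors on complementary non-empty sets of factors. Its
\emph{partition rank} is the least number of split tensors of which it is the
sum \cite{Naslund}.

\begin{lemma}\label{lem:rank}
Given $n\geq2$ and $b$, there are tensors of partition rank greater than $b$ in
$(\K^N)^{\otimes n}$ for $N$ large.
\end{lemma}

\begin{proof}
The tensors of rank at most $b$ are covered by the images of at most $2^{nb}$
polynomial maps, each in at most $2bN^{n-1}$ variables. For $N$ large these
images do not cover a space of dimension $N^n$. This follows by dimension if
$\K$ is infinite, and by counting if $\K$ is finite.
\end{proof}

\subsection{A homotopy coalgebra of unbounded rank}

A coalgebra over a connected operad is \emph{trivial} if all operations of
arity at least two act by zero.

\begin{proposition}\label{prop:rank}
Let $\alpha\colon Q_0\to P_0$ be a twisting morphism from a connected cooperad
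to a finitely generated connected operad. Let $\psi\colon Q_0\to Q_1$ be a
morphism of connected cooperads which is non-zero on homology in infinitely
many arities. Then there is an $\Omega Q_1$-coalgebra $X'$, with trivial
subcoalgebras $X$ and $\K y$, such that:
\begin{itemize}
\item the inclusion $X\to X'$ is a quasi-isomorphism;
\item if $W$ is a $P_0$-coalgebra, no $\infty$-morphism of
$\Omega Q_0$-coalgebras $W\rightsquigarrow X'/\K y$ is surjective on homology.
\end{itemize}
\end{proposition}

\begin{proof}
For $n$ in an infinite set $S$ of integers at least $2$, choose a homogeneous
cycle $c_n\in Q_0(n)$ and a homogeneous linear form $\xi_n$ on $Q_1(n)$ which
vanishes on boundaries and satisfies $\xi_n(\psi c_n)=1$.

Write the decomposition of $c_n$ as a finite sum of permuted terms
$q_0\otimes q_1\otimes\dots\otimes q_m$. Write each $\alpha(q_0)$ as a linear
combination of permuted composites $g(p_1,\dots,p_l)$, where $g$ belongs to a
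fixed finite set of generators of $P_0$; thus $l\geq2$. Let $b_n$ be the total
number of terms obtained. It depends only on these choices.

By Lemma~\ref{lem:rank}, we can choose finite dimensional spaces
$X_{n,1},\dots,X_{n,n}$ and a tensor
\[
 \tau_n\in X_{n,1}\otimes\dots\otimes X_{n,n}
\]
of partition rank greater than $nb_n$. Place $X_{n,1}$ in the degree of $c_n$
and the other spaces in degree $0$. Let $X$ be the sum of all the $X_{n,j}$,
with zero differential. Define $\lambda\in X^{Q_1}$ by
\[
 \lambda(c)=\sum_{\sigma\in\mathbf S_n}\xi_n(c\,\sigma^{-1})\,\tau_n\sigma
 \qquad(c\in Q_1(n),\ n\in S),
\]
and by zero in the other arities. This is a cycle of degree $0$ in the Cobar
construction of the trivial coalgebra $X$. Put $X'=X\oplus\K x\oplus\K y$, with
$x$ in degree $1$ and $y$ in degree $0$. The derivation of $X'^{Q_1}$ which
vanishes on $X\oplus\K y$ and sends $x$ to $y+\lambda$ squares to zero. By (F4)
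it makes $X'$ an $\Omega Q_1$-coalgebra. Its linear part is $dx=y$, so
$X\to X'$ is a quasi-isomorphism. The quotient $V=X'/\K y=X\oplus\K x$ has zero
differential.

An $\infty$-morphism $W\rightsquigarrow V$ is determined by a map
$f\colon W\to V^{Q_0}$. Let $w\in W$ be a cycle of degree~$1$, and let $\kappa$
be the coefficient of $x$ in the linear part of $f(w)$. We show that
$\kappa=0$. The compatibility of $f$ with the derivations gives
\begin{equation}\label{eq:morphism}
 \bigl(df(w)\bigr)(c_n)=\sum\pm
 \bigl(f(-)(q_1)\otimes\dots\otimes f(-)(q_m)\bigr)
 \bigl(\Delta_{\alpha(q_0)}w\bigr),
\end{equation}
up to the permutations occurring in the decomposition of $c_n$. Project both
sides onto $X_{n,1}\otimes\dots\otimes X_{n,n}$.

On the left, the term involving the differential of $Q_0$ vanishes, because
$c_n$ is a cycle. Each of the other terms replaces one factor $x$ of a
component of $f(w)$ by a value of $\lambda$, in some arity $j\leq n$. If $j<n$,
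this value involves only the spaces $X_{j,1},\dots,X_{j,j}$ and is killed by
the projection. The term with $j=n$ is $\kappa\lambda(\psi c_n)$. So the left
side projects to $\kappa\tau_n$.

For the right side, choose $r$ such that each of the finitely many tensors
$\Delta_gw$ is a sum of at most $r$ elementary tensors. We have
\[
 \Delta_{g(p_1,\dots,p_l)}w=
 \pm(\Delta_{p_1}\otimes\dots\otimes\Delta_{p_l})\Delta_gw .
\]
So each of the $b_n$ terms is a sum of at most $r$ tensors which split between
the leaves above the first input of $g$ and the remaining leaves. The right
side thus projects to a tensor of partition rank at most $rb_n$. Taking
$n\geq r$ in $S$ gives $\kappa=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
In case (a), take $Q_j=\B P_j$ and $R_1=\Omega Q_1$. For an
$\Omega Q_1$-coalgebra $V$, put $V^+=V$.

In case (b), take $P_0=\Ass$ and $P_1=\uCom$, and let $Q_0$ and $Q_1$ be the
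Koszul dual cooperads of $\Ass$ and $\Com$. Up to suspension, $Q_0\to Q_1$ is
dual to the inclusion of the Lie operad into $\Ass$, so it is non-zero in every
positive arity. Let $R_1$ be the operad of strictly unital
$\mathsf C_\infty$-algebras. It is $\K$ in arity zero and
$\Omega Q_1=\mathsf C_\infty$ in positive arities. Let $V^+=\K\oplus V$ be
obtained by adjoining a strict counit: the binary coproduct is
$1\mapsto1\otimes1$ and $v\mapsto1\otimes v+v\otimes1+\Delta_2v$, and the
higher coproducts are those of $V$, extended by zero.

In both cases $R_1\to P_1$ is a surjective quasi-isomorphism. The functor
$V\mapsto V^+$ to $R_1$-coalgebras preserves injections, quasi-isomorphisms and
push-outs, and sends trivial coalgebras to $P_1$-coalgebras. The projection
$V^+\to V$ is a morphism of $\Omega Q_0$-coalgebras, and it is surjective on
homology.

Factor $\Omega Q_0\to P\times_{P_1}R_1$ as a cofibration $\Omega Q_0\to R$
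followed by a trivial fibration. Then $R$ is a resolution of $P$. Take
$V=X'/\K y$ from Proposition~\ref{prop:rank}, and view $V^+$ as an
$R$-coalgebra. Suppose that it is weakly equivalent to a $P$-coalgebra $W$.
Restricting to $\Omega Q_0$ and using (F4), we obtain an $\infty$-morphism
$W\rightsquigarrow V^+\to V$ which is surjective on homology. This contradicts
the proposition. So $V^+$ is not strictifiable.

Finally, $V^+$ is the homotopy push-out of
$0^+\leftarrow(\K y)^+\to X'^+$, and these three coalgebras are strictifiable.
Lemma~\ref{lem:pushout} gives the last claim.
\end{proof}

\begin{corollary}\label{cor:classical}
The conclusions of Theorem~\ref{thm:obstruction} hold for every finitely
generated connected operad $P$ such that $\Ho(\B P)$ is infinite dimensional.
\end{corollary}

\begin{proof}
Each $\B P(n)$ is finite dimensional, so we may take $P_0=P=P_1$.
\end{proof}

For a finitely generated connected Koszul operad, the Cobar equivalence thus
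forces the Koszul dual operad to vanish in large arities. This rules out the
associative, commutative, Lie, Poisson, Gerstenhaber, pre-Lie, Leibniz and
dendriform operads. Condition (b) rules out the unital associative operad, the
Barratt--Eccles operad and its $\mathsf E_n$-suboperads.

\section{Operads with a finite minimal model}

\begin{quote}
In this section all operads are planar, and therefore coadmissible.
\end{quote}

A \emph{monomial operad} is the quotient of a free operad, on finitely many
generators of arity at least two, by the ideal generated by a set of trees with
at least two vertices. Its differential is zero.

Let $A$ be a weight-graded algebra with $A_0=\K$, in homological degree zero,
generated by a finite dimensional space $A_1$. The \emph{comb operad} $P_A$ is
generated by $A_1$ in arity two, with a relation
$\sum e_1\circ_1\dots\circ_1e_m=0$ for each homogeneous relation
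$\sum e_1\cdots e_m=0$ of $A$.

\begin{theorem}\label{thm:range}
For a monomial operad or a comb operad $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is rectifiable;
\item some, or every, Koszul twisting morphism to $P$ gives a model
equivalence;
\item every homotopy $P$-coalgebra is strictifiable;
\item $\Ho(\B P)$ is finite dimensional.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:criterion}, (1) implies (2) and (3). By
Corollary~\ref{cor:classical}, each of these implies (4). By
Theorem~\ref{thm:separated}, it remains to show that (4), which says that the
module $\I$ is perfect, implies that $P$ is separated.

\subsection{Monomial operads}

Let $P$ be monomial and $Q=\B P$. The operad $P$ has a basis of \emph{normal}
trees, those containing no relation. Let $N$ be a \emph{monomial quotient} of
$P^{\otimes n}$, that is, a quotient by a submodule spanned by tuples of normal
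trees. Given an index $i$ and normal trees $m=(m_j)_{j\neq i}$, the
\emph{slice} $N_m$ is the quotient of $P$ spanned by the trees $u$ such that
$(m_1,\dots,u,\dots,m_n)$ is non-zero in $N$.

\begin{lemma}\label{lem:slices}
If $N$ is perfect, so are its slices. Conversely, if $N$ has finitely many
distinct slices and they are perfect, then $N$ is perfect.
\end{lemma}

\begin{proof}
A basis element of $N\comp Q$ has $n$ branches. Each is a normal tree with
trees of the bar construction grafted on its leaves. Substituting the labels of
the bar vertices turns the $j$-th branch into a tree $t_j$ on the generators.
The complex $N\comp_\alpha Q$ is the direct sum, over the tuples
$(t_1,\dots,t_n)$, of finite dimensional complexes. Fix $i$ and filter such a
summand by the number of bar vertices in the branches $j\neq i$. The graded
pieces are finite sums of shifts of the complexes
$(N_m\comp_\alpha Q)_{t_i}$, where each $m_j$ is a rooted subtree of $t_j$.

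If there are finitely many slices and all are perfect, these complexes are
acyclic as soon as $t_i$ has more than a fixed number of vertices. This holds
for every $i$, so only finitely many summands have homology.

Now suppose that $N$ is perfect. We prove that $N_m$ is perfect by induction on
the total number of vertices of $m$. Take $t_j=m_j$ for $j\neq i$. The graded
piece with no bar vertex in these branches is $(N_m\comp_\alpha Q)_{t_i}$. The
other pieces involve slices at smaller tuples. For all but finitely many $t_i$,
both the whole summand and these other pieces are acyclic. Hence so is
$(N_m\comp_\alpha Q)_{t_i}$.
\end{proof}

\begin{proposition}
If $\Ho(\B P)$ is finite dimensional, the monomial operad $P$ is separated.
\end{proposition}

\begin{proof}
The minimal relations index a basis of the part of $\Ho(\B P)$ with two bar
vertices \cite{DK}. So they are finitely many. Let $\ell\geq1$ bound their
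heights. The \emph{type} of a normal tree is its rooted subtree formed by the
vertices of height at most $\ell$. Types form a finite poset $\Theta$ under
inclusion of rooted subtrees. This makes $P$ an ordered module, and we take
$\mathcal M=\{P\}$.

The module $P_{\geq2}$ is the direct sum, over the generators $g$, of the
modules $gP$ spanned by the normal trees with root $g$. For normal trees $u_j$,
whether $g(u_1,\dots,u_n)$ is normal depends only on the types of the $u_j$,
and the admissible tuples of types form a lower set $D$. So $gP$ is a shift of
$(P^{\otimes n})_D$. The type of $g(u_1,\dots,u_n)$ is a monotone function of
the types of the $u_j$. This proves (S2).

We turn to (S1). For a normal tree $c$ with a marked leaf, let $M_c$ be the
quotient of $P$ spanned by the trees $u$ such that grafting $u$ on the marked
leaf gives a normal tree. This condition depends only on the type of $u$, so
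there are finitely many distinct modules $M_c$. We show that they are perfect,
by induction on the height of the marked leaf. If $c$ is the trivial tree, then
$M_c=P$. Otherwise, let $g$ be the vertex carrying the marked leaf. Remove $g$
and everything above it, mark the new leaf, and call the result $c'$. The
modules $M_{c'}$ and $M_{c'}/(M_{c'})_{\geq2}=\I$ are perfect. Hence so is
$(M_{c'})_{\geq2}$, and so is its summand spanned by the trees with root $g$.
This summand is a shifted monomial quotient of a tensor power of $P$, and $M_c$
is one of its slices. By Lemma~\ref{lem:slices}, $M_c$ is perfect.

For a type $\theta$ with $n$ leaves, the submodule
$\theta P=\bigoplus_{\theta'\geq\theta}P_{\theta'}$ is a shifted monomial
quotient of $P^{\otimes n}$. Its slices are zero or of the form $M_c$. It is
therefore perfect, by Lemma~\ref{lem:slices} again. It has a finite filtration
whose quotients are the $P_{\theta'}$ with $\theta'\geq\theta$. Descending
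induction on $\theta$ now shows that every $P_\theta$ is perfect.
\end{proof}

\begin{example}
If all relations are quadratic, $\Ho(\B P)$ has a basis of trees in which every
inner edge is a relation. Draw an arrow $g\to g'$ for each relation
$g\circ_ig'=0$. The Cobar equivalence holds if and only if this graph has no
oriented cycle. For instance, it holds for the relation $\mu\circ_1\nu=0$ with
$\mu\neq\nu$, and fails for $\mu\circ_1\mu=0$.
\end{example}

\subsection{Comb operads}

\begin{proposition}
Let $P=P_A$. Then $\Ho(\B P)\cong\Tor^A(\K,\K)$, and $P$ is separated if this
space is finite dimensional.
\end{proposition}

\begin{proof}
Decomposing a tree along the path from the root to its leftmost leaf gives
$P=\bigoplus_mA_m\otimes\I\otimes P^{\otimes m}$. For a graded right $A$-module
$L$ in non-negative weights, put
\[
 G(L)=\bigoplus_mL_m\otimes\I\otimes P^{\otimes m}.
\]
This is a $P$-module: grafting on the leftmost leaf uses the action of $A$. The
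functor $G$ is exact, it sends $\K$ to $\I$, and it sends the free module on a
generator of weight $m$ to $P^{\otimes(m+1)}$. Applying it to a minimal free
resolution gives $\Tor(G(L))\cong\Tor^A(L,\K)$. The case $L=\K$ is the first
claim.

Let $M_j=G(L)$, where $L_m=A_{m+j}$. Then $M_0=P$, and splitting off the last
tensor factor gives $(M_j)_{\geq2}=M_{j+1}\otimes P$. If $\Tor^A(\K,\K)$ is
finite dimensional, so is $\Tor^A(A_{\geq j},\K)$, because $A/A_{\geq j}$ is
finite dimensional. So the $M_j$ are perfect, and we take
$\mathcal M=\{M_j\}_{j\geq0}$, with posets reduced to points.
\end{proof}

This completes the proof of Theorem~\ref{thm:range}. For example, the Cobar
equivalence holds for $P_A$ when $A$ is a polynomial algebra.

\subsection{A counter-example}

Let $P$ be generated by binary operations $\mu$ and $\nu$ of degree $0$, with
the relation $\mu\circ_1\nu=\mu\circ_2\nu$. The leading monomial
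$\mu\circ_1\nu$ does not overlap with itself. So the relation is a Gr\"obner
basis, $P$ is Koszul, and its Koszul dual has a basis
$1,\mu,\nu,\mu\circ_1\nu$ \cite[Chapter~8]{LV}. The minimal model $R$ of $P$ is
therefore freely generated by $\mu$, $\nu$ and one ternary operation $r$, with
$dr=\mu\circ_1\nu-\mu\circ_2\nu$.

\begin{theorem}\label{thm:counter}
Some $R$-coalgebra is not strictifiable, and no Koszul twisting morphism to $P$
gives a model equivalence.
\end{theorem}

\begin{proof}
Put $D=\Delta_\nu\otimes1-1\otimes\Delta_\nu$. In an $R$-coalgebra,
$d\Delta_r+\Delta_rd=D\Delta_\mu$. Let $H$ be its homology, and let $x\in H$
satisfy $\Delta_\mu x=0$. Choose a cycle $u$ representing $x$ and a tensor
$\beta$ with $d\beta=\Delta_\mu u$. The class of the cycle $\Delta_ru-D\beta$
in $H^{\otimes3}/D(H^{\otimes2})$ does not depend on the choices. We denote it
by $\langle x\rangle$. It is natural, hence invariant under zigzags of
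quasi-isomorphisms.

Let $V$ have zero differential and a basis $e$, $a_i$, $c_i$ ($i\geq0$) in
degree $0$ and $x$ in degree $-1$. Put
\[
 \Delta_\nu a_i=a_{i+1}\otimes e,\qquad
 \Delta_\nu c_i=e\otimes c_{i+1},\qquad
 \Delta_rx=a_0\otimes e\otimes c_0,
\]
and let all other values of $\Delta_\mu$, $\Delta_\nu$ and $\Delta_r$ be zero.
This is an $R$-coalgebra, and $\langle x\rangle$ is the class of
$a_0\otimes e\otimes c_0$.

Suppose that $V$ is weakly equivalent to a $P$-coalgebra $W$, and identify
$H=\Ho(W)$ with $V$. Choose a chain map $\varepsilon\colon W\to\K$ inducing the
coordinate of $e$. Consider the chain endomorphisms
$T=(1\otimes\varepsilon)\Delta_\nu$ and $T'=(\varepsilon\otimes1)\Delta_\nu$ of
$W$. They satisfy
\[
 (1\otimes\varepsilon\otimes1)D=T\otimes1-1\otimes T'.
\]
On homology, $Ta_i=a_{i+1}$ and $T'c_i=c_{i+1}$, and $T$ and $T'$ vanish on the
other basis vectors.

Choose $u$ and $\beta$ in $W$ and $W^{\otimes2}$ as above, and put
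$\gamma=\Delta_\mu u$. Since $W$ is strict, $D\gamma=0$, so that
$(T\otimes1)\gamma=(1\otimes T')\gamma$. The smallest subspace $F$ with
$\gamma\in F\otimes W$ is finite dimensional, and this equation shows that it
is stable under $T$. So there is a non-zero polynomial $\chi$ with
$(\chi(T)\otimes1)\gamma=0$. Thus $(\chi(T)\otimes1)\beta$ is a cycle.

Since $\Delta_r=0$ on $W$, the class of $-D\beta$ lies in
$a_0\otimes e\otimes c_0+D(H^{\otimes2})$. Applying
$\chi(T)\otimes\varepsilon\otimes1$ gives
\[
 \chi(T)a_0\otimes c_0\in(T\otimes1-1\otimes T')(H\otimes H).
\]
The span of the $a_i\otimes c_j$ is a direct summand of the $\K[T,T']$-module
$H\otimes H$, and it is free on $a_0\otimes c_0$. Hence $T-T'$ divides
$\chi(T)$ in $\K[T,T']$, which is absurd. So $V$ is not strictifiable.

Finally, let $X'=V\oplus\K y$, with $dx=y$ and zero coproducts on $y$. The span
of $e$ and of the $a_i$ and $c_i$ is a $P$-subcoalgebra quasi-isomorphic to
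$X'$. So $V=X'/\K y$ is a homotopy push-out of strictifiable coalgebras, and
Lemma~\ref{lem:pushout} gives the last claim.
\end{proof}

\end{document}
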